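\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Sharp rates in Tian's theorem]{Sharp rates in Tian's approximation theorem for semi-positive line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marinescu and Savale proved that the Fubini--Study forms induced by a semi-positive line bundle on a Riemann surface converge uniformly with speed $k^{-1/3}$, provided that the curvature vanishes to finite order. We remove this hypothesis, obtain the optimal speed $k^{-1/2}$, and determine when it is attained. In higher dimensions we prove uniform convergence with the optimal speed $k^{-2/r}$ for a class of metrics of type $r$. The class contains the metrics of corank one and finite type, and all pullbacks of positive metrics by finite maps. An example shows that semi-positivity alone does not give convergence in dimension two.
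\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tian's approximation theorem recovers the curvature of a positive line bundle from the holomorphic sections of its tensor powers. It is one of the basic results of geometric quantization, and it rests on the asymptotics of the Bergman kernel. These asymptotics cease to be uniform when the curvature degenerates. Marinescu and Savale \cite{MS2} showed that uniform approximation nevertheless survives on a Riemann surface, if the curvature vanishes to finite order. In this article we find the optimal form of their theorem and extend it to higher dimensions.

To state the results, let $X$ be a compact connected complex manifold of dimension $n$, with a Hermitian form $\omega$ and a volume form $dv$. Let $(L,h^L)$ and $(F,h^F)$ be holomorphic line bundles with smooth Hermitian metrics. We assume throughout that $L$ is ample and that
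\[
\theta:=iR^L\geq0 .
\]
On a Riemann surface, ampleness just means $\theta\not\equiv0$. Denote by $\lambda(x)\ge0$ the smallest eigenvalue of $\theta$ at $x$. Let $\Pi_k=\sum_j|s_j|^2$ be the Bergman kernel on the diagonal, where $\{s_j\}$ is an orthonormal basis of $H^0(X,F\otimes L^k)$, and let $\Phi_k$ be the Kodaira map. The error in Tian's approximation is
\begin{equation}\label{eq:E}
\E_k:=\frac1k\Phi_k^*\omega_{FS}-\frac{i}{2\pi}R^L=\frac{i}{2\pi k}\left(R^F+\partial\db\ln\Pi_k\right).
\end{equation}
All estimates below are for $k$ sufficiently large. The result of \cite[Theorem 2]{MS2} is that $\|\E_k\|_{C^0}=O(k^{-1/3})$ when $n=1$ and $R^L$ vanishes to finite order everywhere. Our first theorem makes no assumption on the zeros of the curvature.

\begin{thm}\label{thm:curve}
Let $X$ be a compact Riemann surface. For every $l\geq1$,
\begin{equation}\label{eq:curve}
|\nabla^l\ln\Pi_k(x)|\le C_l\left(\lambda(x)+k^{-1/2}\right)^{-l/2},\qquad x\in X .
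\end{equation}
Consequently
\[
|\E_k(x)|\le\frac{C}{k\lambda(x)+k^{1/2}},\qquad\|\E_k\|_{C^l}=O\big(k^{-1/2+l/4}\big),\quad l\ge0 .
\]
If $R^L$ has a zero of order exactly two, then $\|\E_k\|_{C^0}\geq ck^{-1/2}$ with $c>0$. If it has no such zero, then $\|\E_k\|_{C^0}=o(k^{-1/2})$.
\end{thm}

In particular the induced forms always converge in $C^1$.

Our second result concerns arbitrary dimensions. Call a smooth plurisubharmonic (psh) function $\psi$ on an open subset of $\C^d$ a \emph{model weight of type at most $r_0$} if
\begin{itemize}
\item its Levi form has at least $d-1$ positive eigenvalues at every point, and
\item for every germ $\gamma$ of immersed holomorphic disc, $\Delta(\psi\circ\gamma)$ vanishes at the origin to order at most $r_0-2$.
\end{itemize}
Strictly psh functions are the case $r_0=2$. We say that $h^L$ is \emph{admissible of type $r$} if near each $x_0\in X$ it has a local weight $\varphi=-\ln|e|^2_{h^L}$ of the form
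\begin{equation}\label{eq:adm}
\varphi=\psi_1\circ f_1+\dots+\psi_p\circ f_p .
\end{equation}
Here the $\psi_j$ are model weights of type at most $r_0$, and $f=(f_1,\dots,f_p)$ is a holomorphic map of finite multiplicity $m=\dim\mathcal O_{x_0}/(f-f(x_0))$, with $mr_0\le r$. There are two main examples.
\begin{enumerate}
\item Metrics whose curvature has corank at most one and vanishes to order at most $r-2$ along immersed discs. For $n=1$ this is the hypothesis of \cite{MS2}.
\item Pullbacks of positive metrics by finite holomorphic maps with local multiplicities at most $r/2$. No condition is placed on the ramification locus. This covers every metric defined by a family of sections of $L$ without common zeros.
\end{enumerate}
Tensor products and finite pullbacks of admissible metrics are again admissible.

\begin{thm}\label{thm:adm}
If $h^L$ is admissible of type $r$, then $|\nabla^l\ln\Pi_k|\le C_lk^{l(1/2-1/r)}$ on $X$ for every $l\geq1$. In particular
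\[
\|\E_k\|_{C^0}=O\big(k^{-2/r}\big).
\]
\end{thm}

The last theorem describes what remains true for a general semi-positive metric. It also shows that the exponent $2/r$ is optimal as soon as $n\ge2$.

\begin{thm}\label{thm:general}
\begin{enumerate}
\item[(i)] Let $h^L$ be any smooth semi-positive metric and let $a>0$. At all points where $\lambda(x)\geq k^{-1/2+a}$ one has $|\nabla^l\ln\Pi_k(x)|\le C_{l,a}\lambda(x)^{-l/2}$ for $l\ge1$. Hence $|\E_k(x)|\le C_a/(k\lambda(x))$ there.
\item[(ii)] For every $n\geq2$ and every even $r\geq4$ there is an example, belonging to both classes (1) and (2), with $\|\E_k\|_{C^0}\geq ck^{-2/r}$.
\item[(iii)] For every $n\geq2$ there is an example whose curvature has rank at least $n-1$ everywhere, and for which $\E_k(x)\not\to0$ at some point $x$.
\end{enumerate}
\end{thm}

For positive bundles the approximation theorem is due to Tian \cite{Ti}. The bound $O(k^{-1})$ in every $C^l$ norm, which is the case $r=2$ of Theorem \ref{thm:adm}, goes back to \cite{Ru,Ca2,Ze}; see also \cite[\S5.1]{MM}. Dinh, Ma and Nguyen \cite{DMN} tracked the dependence of the Bergman kernel asymptotics on a global positive lower bound for the curvature. B{\l}ocki and Darvas \cite{BD} proved $C^{1,\alpha}$ convergence of the quantized potentials for K\"ahler currents with bounded coefficients.

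In the semi-positive case, Hsiao and Marinescu \cite{HM} obtained the expansion of $\Pi_k$ on compact subsets of the positive locus. The expansion at zeros of finite order on a Riemann surface is in \cite{MS1}. Liu and Zielinski \cite{LZ} extended it, together with Tian's theorem, to punctured surfaces. In higher dimensions the closest work is that of Chiang \cite{Ch}. He proves expansions near individual degenerate points with quasihomogeneous models, including ramification points of corank one, and expansions that are uniform along smooth ramification hypersurfaces. Theorem \ref{thm:adm} gives no expansion, but it is uniform on all of $X$. It applies, for instance, to the metric on $\mathbb P^2$ in \cite{Ch} for which $\Pi_k$ grows like $k/\ln k$ at a point. We do not know whether finite type in the sense of D'Angelo is by itself enough for uniform convergence.

Our proofs do not compare $\Pi_k$ with a model kernel. Instead we move the weight by a translation and differentiate the Bergman kernel with respect to the weight. Pluriharmonic terms do not contribute, and semi-positivity makes the other terms small through Glaeser's inequality \cite{Gl}. Several ingredients are adapted from earlier work. Translations of the weight are used in the regularity theory of envelopes \cite{Be}. Derivatives of Bergman kernels in the weight are studied in \cite{MX}, and weighted bounds for Bergman projections in \cite{Chr,BC}. The logarithmic potential in Lemma \ref{lem:scale} is used as in \cite{BO}. The coordinates and bounded weights of the appendix follow the methods of Catlin \cite{Ca1} and Cho \cite{Cho} for domains of finite type. The example in Theorem \ref{thm:general}(iii) is in the spirit of Donnelly's counterexample to the spectral gap \cite{Do}.

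Section \ref{sec:prelim} collects standard estimates. Section \ref{sec:uniform} contains the general bound for derivatives of the Bergman kernel. We prove Theorem \ref{thm:curve} in Section \ref{sec:curve}, and Theorems \ref{thm:adm} and \ref{thm:general} in Section \ref{sec:higher}. The facts needed about model weights are proved in Appendix \ref{sec:model}.

\section{Preliminaries}\label{sec:prelim}

We write $\jb\zeta=(1+|\zeta|^2)^{1/2}$. The symbol $\chi$ denotes a smooth function $[0,\infty)\to[0,1]$ which equals $1$ on $[0,1/4]$ and has compact support in $[0,1)$.

\subsection{$L^2$ estimates}
Let $\Omega\subset\C^n$ be pseudoconvex and let $\psi$ be psh on $\Omega$. We use H\"ormander's theorem in the following form \cite{Ho,De,Bl}. If $\xi$ is a $\db$-closed $(0,1)$-form with $i\bar\xi\wedge\xi\le Q\,\ddb\psi$ for a locally bounded function $Q\geq0$, then $\xi=\db u$ with
\begin{equation}\label{eq:hor}
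\int_\Omega|u|^2e^{-\psi}\le\int_\Omega Qe^{-\psi}.
\end{equation}
We also use the Ohsawa--Takegoshi theorem \cite{OT} for a point. If $0\in\Omega$ and $\Omega$ lies in the unit ball $\B$, there is a holomorphic $f$ with
\begin{equation}\label{eq:OT}
f(0)=1,\qquad\int_\Omega|f|^2e^{-\psi}\le C_ne^{-\psi(0)}.
\end{equation}

\begin{lem}\label{lem:global}
Given $N>0$, there is $C$ such that the following holds for large $k$. Let $\sigma$ be quasi-psh on $X$, and let $\Theta$ be a continuous positive form with $\Theta\le\frac k2\theta+N\omega+\ddb\sigma$. Then every $\db$-closed $(0,1)$-form $\xi$ with values in $F\otimes L^k$ is of the form $\db u$ with
\[
\int_X|u|^2e^{-\sigma}dv\le C\int_X|\xi|_\Theta^2e^{-\sigma}dv,
\]
provided the right side is finite. Moreover $\Pi_k\geq c>0$ on $X$.
\end{lem}

\begin{proof}
Let $h_0$ be a positive metric on $L$. Replace $(h^L)^k$ by $(h^L)^{k-k_0}h_0^{k_0}$, with $k_0$ large and fixed. This changes norms by a bounded factor. For $k\geq2k_0$ it makes the curvature of $K_X^{-1}\otimes F\otimes L^k$ at least $\frac k2\theta+N\omega$. The first claim is now the H\"ormander--Demailly estimate for $(n,1)$-forms on a projective manifold \cite{De}.

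For the second, take the local section given by \eqref{eq:OT} on a coordinate ball of fixed size and multiply it by $\chi(|z|^2)$. Correct it using $\sigma=n\chi(|z|^2)\ln|z|^2$. The correction has bounded norm and vanishes at the centre.
\end{proof}

\subsection{Local inequalities}
Glaeser's inequality states that a nonnegative $C^2$ function $v$ on a ball satisfies
\begin{equation}\label{eq:gl}
|\nabla v|\le C\|v\|_{C^2}^{1/2}\,v^{1/2}
\end{equation}
on any smaller ball. Taylor's formula and the equivalence of norms on polynomials of bounded degree give, on a ball of radius $s$,
\begin{equation}\label{eq:int}
s^j\sup|\nabla^jv|\le C_l\left(\sup|v|+s^{l+1}\sup|\nabla^{l+1}v|\right),\qquad j\le l .
\end{equation}

Given a chart and a holomorphic frame of $F\otimes L^k$, we define the \emph{total weight} $\phi$ by writing the $L^2$ density of a section $f$ as $|f(z)|^2e^{-\phi}$ times Lebesgue measure. Put
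\[
K(z)=\sum_j|s_j(z)|^2,\qquad B=Ke^{-\phi}.
\]
Thus $B$ is $\Pi_k$ multiplied by the density of $dv$. The functions $\phi-k\varphi$ and $\ln B-\ln\Pi_k$ are independent of $k$, and in all the charts used below their derivatives are uniformly bounded. It is therefore enough to estimate the derivatives of $\ln B$.

Suppose that $|\nabla^j\phi|\le C_js^{-j}$ for $j\geq1$ on a ball of radius $s$. For $f$ holomorphic on this ball, the mean value and Cauchy inequalities give, at its centre,
\begin{equation}\label{eq:cauchy}
|f|^2e^{-\phi}\le Cs^{-2n}\int|f|^2e^{-\phi},\qquad|\nabla^jB|\le C_j's^{-2n-j}.
\end{equation}

\section{Uniform estimates on the Bergman kernel}\label{sec:uniform}

Consider a chart identified with $\B$, and a frame with total weight $\phi$. The region that influences $B(0)$ will be described by a holomorphic map $g:\B\to\C^N$ with $g(0)=0$. Set
\[
\varrho(z)=\inf_\gamma\max_\gamma|g|,\qquad\Omega_R=\{\varrho<R\},
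\]
where $\gamma$ runs over paths in $\B$ from $0$ to $z$. Then $\Omega_R$ is the component of $\{|g|<R\}$ containing $0$, so it is pseudoconvex. We have $\varrho\geq|g|$, with equality if $g$ is linear. Along any path, $\varrho$ varies by at most the length of the image of the path under $g$. Hence $\varrho$ is locally Lipschitz, and
\begin{equation}\label{eq:lip}
i\partial\varrho\wedge\db\varrho\le\ddb|g|^2\quad\text{almost everywhere.}
\end{equation}
Below, $\partial^\alpha$ denotes a derivative in the real coordinates.

\begin{prop}\label{prop:main}
Fix $a,b\in(0,1]$ and constants $A,A_1,A_2,\ldots\geq2$. Let $\kappa\geq1$, $0<\ell\le1$ and $T\geq\kappa^a$. Suppose that $\Omega:=\Omega_T\subset\frac12\B$ and that the following conditions hold.
\begin{enumerate}
\item[(A)] On $\B$ we have $|dg|\le A\kappa$ and $|\nabla^j\phi|\le A_j\kappa$ for $j\geq1$. Every $\db$-closed square integrable $(0,1)$-form $\xi$ with compact support in $\B$ equals $\db u$ on $X$, with $\|u\|^2\le A\int_\B|\xi|^2e^{-\phi}$.
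\item[(B)] There is a smooth function $\tilde\phi$ on $\Omega$ with
\[
|\tilde\phi-\phi|\le A,\qquad\ddb\tilde\phi\geq A^{-1}\jb g^{2b-2}\,\ddb|g|^2 .
\]
\item[(C)] For each $\alpha\neq0$ there is a holomorphic function $h_\alpha$ on $\Omega$ with
\[
|\partial^\alpha\phi-\re h_\alpha|\le A_{|\alpha|}\,\ell^{-|\alpha|}(1+\varrho)^{A_{|\alpha|}}.
\]
\end{enumerate}
If $\kappa\geq\kappa_0$, then $|\nabla^l\ln B(0)|\le C_l\ell^{-l}$ for all $l\geq1$. The constants $\kappa_0$ and $C_l$ depend only on $n$ and the fixed constants.
\end{prop}

\begin{proof}
Let $H\subset L^2(\Omega,e^{-\phi})$ be the subspace of holomorphic functions. Let $P$ be the orthogonal projection onto $H$, and let $K_0\in H$ represent evaluation at $0$. Put $W=(1+\varrho)^b$, which is bounded on $\Omega$. By \eqref{eq:lip} and (B),
\[
i\partial W\wedge\db W\le A\,\ddb\tilde\phi .
\]

\emph{Step 1. There is $\varepsilon>0$ such that $P_s:=e^{sW}Pe^{-sW}$ has norm at most $3/2$ for $|s|\le\varepsilon$.}

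If $v=e^{sW}f$ with $f\in H$, then $\db v=sv\,\db W$. Applying \eqref{eq:hor} with the weight $\tilde\phi$ gives $\|(1-P)v\|\le C_0|s|\,\|v\|$. Thus $\|(1-P)P_s\|\le C_0|s|\,\|P_s\|$. Since $P_s^*=P_{-s}$, the same bound holds for $P_s(1-P)$. Both $P$ and $P_s$ are idempotent, so $D=P_s-P$ satisfies
\[
D+D^2=(1-P)P_s+P_s(1-P).
\]
Hence $\|D\|\le\|D\|^2+2C_0|s|(1+\|D\|)$. This excludes $\|D\|=1/2$ when $C_0|s|<1/12$. As $D$ is norm continuous in $s$ and vanishes at $s=0$, the claim follows.

\emph{Step 2. We have}
\begin{equation}\label{eq:decay}
\|e^{\varepsilon W}K_0\|\le C\|K_0\|.
\end{equation}

Let $R\ge1$ be a constant; we may assume $R<T$ by increasing $\kappa_0$. On $\Omega_R$ define
\[
\chi_R=\chi(|g|^2/R^2),\qquad\sigma=n\chi_R\ln(|g|^2/R^2),
\]
and extend both functions by zero. Then $\sigma\le0$ and $\ddb\sigma\geq-CR^{-2}\ddb|g|^2$. Since $b>0$, condition (B) lets us fix $R$ so large that $\tilde\phi+\sigma$ is psh on $\Omega$ and
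\[
\ddb(\tilde\phi+\sigma)\geq R^{-2}\ddb|g|^2\quad\text{on }\Omega_R .
\]
For $f\in H$, solve $\db u=f\db\chi_R$ by \eqref{eq:hor} with this weight. The function $\sigma$ is bounded on the support of $\db\chi_R$, and $e^{-\sigma}$ is not integrable near $0$. So $u(0)=0$, and $\chi_Rf-u\in H$ has norm at most $C\|f\|_{L^2(\Omega_R,e^{-\phi})}$. Since $W$ is bounded by a constant on $\Omega_R$, we obtain
\[
|f(0)|\le C\|K_0\|\,\|e^{-\varepsilon W}f\|.
\]
Take $f=P(e^{\varepsilon W}v)$ with $v\in L^2$. By Step 1, $|\langle v,e^{\varepsilon W}K_0\rangle|\le C\|K_0\|\,\|v\|$. This proves \eqref{eq:decay}.

\emph{Step 3. Translation of the weight.}

For $|t|<1/4$ put $\phi_t=\phi(\cdot+t)$. Write $K_{\Omega,\psi}$ for the diagonal Bergman kernel of $\Omega$ with weight $\psi$, and define
\[
B_\Omega(t)=K_{\Omega,\phi_t}(0)\,e^{-\phi(t)} .
\]
By \eqref{eq:OT} and (B), $B_\Omega(0)\geq c$. We claim that
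\begin{equation}\label{eq:loc}
|\partial^\alpha B_\Omega(0)|\le C_\alpha\ell^{-|\alpha|}B_\Omega(0).
\end{equation}
Fix $l\ge|\alpha|$ and set
\[
h^t=\sum_{1\le|\beta|\le l}\frac{t^\beta}{\beta!}h_\beta,\qquad\psi_t=\phi_t-\phi-\re h^t .
\]
This is a smooth family in $L^\infty(\Omega)$ with $\psi_0=0$. Multiplication by $e^{h^t/2}$ is an isometry between the Bergman spaces of $\phi+\psi_t$ and $\phi_t$. The inner product of the former is $\langle M_t\,\cdot,\cdot\rangle$, where $M_t=Pe^{-\psi_t}|_H$. Therefore
\begin{equation}\label{eq:M}
B_\Omega(t)=e^{-\phi(0)-\psi_t(0)}\langle M_t^{-1}K_0,K_0\rangle .
\end{equation}
The derivative $\partial^\alpha$ of the last factor at $t=0$ is a universal linear combination of terms
\[
\langle Pa_1Pa_2\cdots Pa_jK_0,K_0\rangle,\qquad a_i=\partial_t^{\beta_i}e^{-\psi_t}\big|_{t=0},
\]
with $\beta_i\ne0$ and $\sum\beta_i=\alpha$. By (C), $|a_i|\le C\ell^{-|\beta_i|}e^{\varepsilon W/l}$. Step 1 then gives
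\[
\|e^{(s-\varepsilon/l)W}Pa_iv\|\le C\ell^{-|\beta_i|}\|e^{sW}v\|,\qquad0\le s\le\varepsilon .
\]
Starting from \eqref{eq:decay} and iterating, we bound each term by $C\ell^{-|\alpha|}\|K_0\|^2$. The factor $e^{-\psi_t(0)}$ is also controlled by (C), since $\varrho(0)=0$. This proves \eqref{eq:loc}.

We also need a crude bound. Use \eqref{eq:M} with an arbitrary base point $t$ and with all $h_\beta=0$. Then (A) and $\|P\|\le1$ give $|\partial^\alpha B_\Omega(t)|\le C_\alpha\kappa^{|\alpha|}B_\Omega(t)$. Since $\Omega_1$ contains the ball of radius $1/(A\kappa)$, it follows from \eqref{eq:cauchy} that
\begin{equation}\label{eq:crude}
|\partial^\alpha B_\Omega(t)|+|\partial^\alpha B(t)|\le C_\alpha\kappa^{2n+|\alpha|},\qquad|t|<1/4 .
\end{equation}

\emph{Step 4. Comparison with the global kernel.}

Let $|t|\le1/(8\kappa)$. Restricting sections to $\Omega+t$ gives $B(t)\le B_\Omega(t)$. For the converse, note that $\phi_t-\phi$ is uniformly bounded. Hence Steps 1 and 2 apply to $\phi_t$, with slightly different constants. Let $f$ be the normalized reproducing kernel of $(\Omega,\phi_t)$ at $0$. The function $\chi(\varrho/T)$ is Lipschitz with compact support in $\Omega$. By \eqref{eq:decay}, the form $f\,\db\chi(\varrho/T)$ has norm at most
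\[
C\kappa\, e^{-\varepsilon(T/4)^b}=O(\kappa^{-\infty}).
\]
Translate it by $t$ and solve the $\db$-equation on $X$ using (A). The solution has norm $O(\kappa^{-\infty})$ and is holomorphic on the ball of radius $1/(A\kappa)$ about $t$. By \eqref{eq:cauchy}, its pointwise norm at $t$ is $O(\kappa^{-\infty})$ as well. Subtracting it from the translate of $\chi(\varrho/T)f$ produces a global holomorphic section. This section shows that
\[
B(t)=B_\Omega(t)+O(\kappa^{-\infty}),\qquad|t|\le1/(8\kappa).
\]
Apply \eqref{eq:int} to $B-B_\Omega$ on a ball whose radius is a large negative power of $\kappa$, and use \eqref{eq:crude}. We find that every derivative of $B-B_\Omega$ at $0$ is $O(\kappa^{-\infty})$. Together with $B_\Omega(0)\geq c$ and \eqref{eq:loc}, this gives $|\partial^\alpha B(0)|\le C_\alpha\ell^{-|\alpha|}B(0)$ for $\kappa\geq\kappa_0$. The proposition follows.
\end{proof}

\section{Induced Fubini--Study metrics on a Riemann surface}\label{sec:curve}

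Here $n=1$. Translating finitely many charts, we obtain for every $x\in X$ a coordinate $z$ centred at $x$ and defined for $|z|<2$. The function $\tau=\varphi_{z\bar z}\geq0$ has uniformly bounded derivatives, and $\tau(0)$ is comparable to $\lambda(x)$.

We shall use the following choice of frame. Suppose that $u=(k\varphi)_{\zeta\bar\zeta}$ on a disc in some coordinate $\zeta$. On a smaller disc, $k\varphi$ differs from the logarithmic potential of a cutoff of $u$ by a harmonic function. After a change of frame, the $C^j$ norm of $k\varphi$ there is thus bounded by a constant times the $C^j$ norm of $u$.

\subsection{Points of small curvature}
For a constant $M\geq1$, to be fixed in the next proof, define
\[
\delta=\delta_k(x)=\sup\Big\{s\le k^{-1/13}:\ ks^2\max_{|z|\le s}\tau\le M\Big\}.
\]

\begin{lem}\label{lem:scale}
For $l\ge1$ one has $|\nabla^l\ln\Pi_k(x)|\le C_l(\delta^{-l}+k^{3l/13})$. If $\delta<k^{-1/13}$, then also $\Phi_k^*\omega_{FS}\geq c\,\delta^{-2}\omega$ at $x$.
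\end{lem}

\begin{proof}
Let $\zeta=z/\delta$ and $u(\zeta)=k\delta^2\tau(\delta\zeta)$. On the unit disc $0\le u\le M$, and $|\nabla^ju|\le C_jk\delta^{j+2}\le C_j$ for $j\geq11$. By \eqref{eq:int},
\begin{equation}\label{eq:u}
\|u\|_{C^j}\le C_jM\quad\text{for all }j,
\end{equation}
with $C_j$ independent of $M$. Choose a frame $e$ of $F\otimes L^k$ on $|\zeta|<3/4$ whose weight is bounded, together with all its $\zeta$-derivatives. By \eqref{eq:cauchy},
\begin{equation}\label{eq:up}
|\nabla^j\Pi_k(x)|\le C_j\delta^{-2-j},\qquad j\geq0 .
\end{equation}
If $\delta=k^{-1/13}$, then \eqref{eq:up} and $\Pi_k\geq c$ give $|\nabla^l\ln\Pi_k(x)|\le C_l\delta^{-3l}$, as claimed.

Suppose now that $\delta<k^{-1/13}$. Then $\max u=M$ on the closed unit disc. By \eqref{eq:u}, $I:=\int_{|\zeta|<1}u\geq c_1M$, with $c_1$ independent of $M$. Fix $M\geq6\pi/c_1$. Let $\nu$ be the probability measure on the unit disc with density $u/I\le1/c_1$, and put
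\[
\sigma=2\ln|\zeta|^2+\ln(1+|\zeta|^2)-3\int\ln|\zeta-\zeta'|^2\,d\nu(\zeta').
\]
Since $3\pi/I\le1/2$, we have $\frac k2\theta+\ddb\sigma\geq\ddb\ln(1+|\zeta|^2)$. The function $\sigma$ is uniformly bounded above, and uniformly bounded on $|\zeta|\geq1/4$. For $|\zeta|\geq2$ it satisfies $|\nabla_\zeta^j\sigma|\le C_j|\zeta|^{-1-j}$. Multiplying $\sigma$ by $\chi(|z|^2)$ therefore costs only a fixed multiple of $\omega$ in the curvature.

Lemma \ref{lem:global} now applies with this cut-off weight and with a form $\Theta\geq c\,i\,d\zeta\wedge d\bar\zeta$ on $|\zeta|\le1$. Use it to correct the sections $\chi(4|\zeta|^2)\zeta^je$, $j=0,1$. The pole of $\sigma$ forces the corrections to vanish to second order at $x$. We obtain global holomorphic sections
\[
S_j=(\zeta^j+O(\zeta^2))\,e,\qquad\|S_j\|^2\le C\delta^2,\qquad j=0,1 .
\]
The section $S_0$ gives $\Pi_k(x)\geq c\delta^{-2}$. With \eqref{eq:up}, this yields $|\nabla^l\ln\Pi_k(x)|\le C_l\delta^{-l}$. Finally, $\Phi_k^*\omega_{FS}=\frac1{2\pi}\ddb\ln K$, and
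\[
(\ln K)_{z\bar z}(0)=K(0)^{-1}\sup\big\{|S'(0)|^2:\ S(0)=0,\ \|S\|=1\big\}.
\]
Testing with $S_1$ and using \eqref{eq:up} bounds this below by $c\delta^{-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curve}}
We keep track of the size of the Hessian of $\tau$. Fix $\mu>0$ and $0<s_0\le1$. Write $\tau_0=\tau(0)$, and consider points $x$ for which
\begin{equation}\label{eq:mu}
|\nabla^2\tau|\le\mu^2\ \text{ on }|z|\le s_0,\qquad\sqrt{\tau_0}\le\min(\mu s_0,\mu^3).
\end{equation}
We claim that at such points, for $k\geq k_1(\mu,s_0)$,
\begin{equation}\label{eq:claim}
|\nabla^l\ln\Pi_k(x)|\le C_l\left(\tau_0\mu^{-2}+\mu^{-1}k^{-1/2}\right)^{-l/2},
\end{equation}
with $C_l$ independent of $\mu$ and $s_0$.

Since $\tau\geq0$, Taylor's formula at distance $\sqrt{\tau_0}/\mu$ gives $|\nabla\tau(0)|\le2\mu\sqrt{\tau_0}$. Hence
\begin{equation}\label{eq:tau}
|\tau(z)-\tau_0|\le2\mu\sqrt{\tau_0}\,|z|+\mu^2|z|^2,\qquad|z|\le s_0 .
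\end{equation}
Set $\kappa=k\tau_0^2/\mu^2$.

Suppose first that $\kappa$ is large. Put $\delta_1=\sqrt{\tau_0}/(8\mu)$, $\zeta=z/\delta_1$ and $u=k\delta_1^2\tau(\delta_1\zeta)$. On $|\zeta|\le2$, \eqref{eq:tau} shows that $u$ is comparable to $\kappa$. Moreover $|\nabla^2u|\le\kappa$, and for $j\geq3$
\[
|\nabla^ju|\le C_jk\delta_1^{j+2}\le C_j\kappa\,\delta_1/\mu^2\le C_j\kappa .
\]
In a suitable frame the total weight thus satisfies $|\nabla^j\phi|\le A_j\kappa$ on $|\zeta|<1$. We apply Proposition \ref{prop:main} in this chart, with
\[
g=\sqrt\kappa\,\zeta,\qquad T=\tfrac12\sqrt\kappa,\qquad a=\tfrac13,\qquad b=\ell=1 .
\]
The $\db$-estimate in (A) is Lemma \ref{lem:global} with $\Theta=\frac k2\theta+\omega$, since $\Theta\geq c\kappa\,i\,d\zeta\wedge d\bar\zeta$ on the chart. Condition (B) holds with $\tilde\phi$ equal to $k\varphi$ plus a constant. For (C), let $\re h_\alpha$ be the affine Taylor polynomial of $\partial^\alpha\phi$; the remainder is $O(\kappa|\zeta|^2)=O(\varrho^2)$. None of the constants depends on $\mu$ or $s_0$. For $\kappa\geq\kappa_0$ we obtain $|\nabla^l\ln\Pi_k(x)|\le C_l\delta_1^{-l}$, which is \eqref{eq:claim}.

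Suppose next that $\kappa<\kappa_0$, so that $\tau_0\le\sqrt{\kappa_0}\,\mu k^{-1/2}$. Let $s=c(k\mu^2)^{-1/4}$, with $c$ small in terms of $\kappa_0$. For large $k$ we have $s\le\min(s_0,k^{-1/13})$, and \eqref{eq:tau} gives
\[
ks^2\max_{|z|\le s}\tau\le2c^2\sqrt{\kappa_0}+2c^4\le1 .
\]
Thus $\delta_k(x)\geq s$. Also $k^{3/13}\le(k\mu^2)^{1/4}$ for large $k$. So \eqref{eq:claim} follows from Lemma \ref{lem:scale}.

With $s_0=1$ and $\mu$ a large constant, \eqref{eq:mu} holds at every point. This proves \eqref{eq:curve}, and the upper bounds for $\E_k$ follow from \eqref{eq:E}.

If $R^L$ has a zero of order exactly two at $x$, then $\delta_k(x)$ is comparable to $k^{-1/4}$. Lemma \ref{lem:scale} gives $\E_k(x)=k^{-1}\Phi_k^*\omega_{FS}(x)\geq ck^{-1/2}\omega$.

If there is no such zero, then $\nabla^2\tau$ vanishes wherever $\tau$ does. Given $\mu>0$, compactness provides $s_0,\lambda_0>0$ such that \eqref{eq:mu} holds whenever $\lambda(x)\le\lambda_0$. At these points \eqref{eq:claim} gives $|\nabla^2\ln\Pi_k|\le C\mu k^{1/2}$. At the other points \eqref{eq:curve} gives the bound $C/\lambda_0$. Hence $\limsup k^{1/2}\|\E_k\|_{C^0}\le C\mu$, and $\mu$ is arbitrary.\qed

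\section{Higher dimensions}\label{sec:higher}

In the next two subsections the chart $\B$ is a coordinate ball of fixed size centred at the point $x$ under consideration, and $\kappa=k$. The $\db$-estimate in (A) is then Lemma \ref{lem:global} with $\Theta=\omega$. The smooth function $\phi-k\varphi$ is harmless in (B) and (C), so we may check these conditions for $k\varphi$.

\subsection{Admissible metrics}
The following lemma is proved in Appendix \ref{sec:model}.

\begin{lem}\label{lem:model}
Let $\psi$ be a model weight of type at most $r_0$ near $q_0\in\C^d$. Put $a=1/(r_0(r_0+3))$ and $b=2/r_0$. For each $q$ near $q_0$ there are coordinates $Z=(Z_1,Z')$ on $\C^d$, centred at $q$, with the following properties. The coordinate change and its inverse are polynomial, with uniformly bounded degrees and coefficients. Subtract from $\psi$ a suitable pluriharmonic polynomial, also of bounded degree and coefficients. Then for each large $k$ there is $\delta\in[ck^{-1/2},Ck^{-1/r_0}]$ such that, with $G=(Z_1/\delta,k^{1/2}Z')$, the following hold on $\{|G|\le k^a\}$:
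\begin{enumerate}
\item[(i)] $|d\psi|\le Ck^{-1/2}\jb G^C$.
\item[(ii)] For each real first derivative $D$ in the coordinates $Z$, there is a holomorphic polynomial $h$ with $|D\psi-\re h|\le C\delta k^{-1/2}\jb G^C$.
\item[(iii)] There is a smooth function $\beta$ with $|\beta|\le C$ and $\ddb(k\psi+\beta)\geq c\jb G^{2b-2}\ddb|G|^2$.
\end{enumerate}
The constants are independent of $q$ and $k$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:adm}]
By compactness it suffices to treat $x$ near a point $x_0$ at which \eqref{eq:adm} holds.

We first record a property of the finite map $f$. For connected sets $S$ in a small neighbourhood of $x_0$,
\begin{equation}\label{eq:diam}
\operatorname{diam}S\le C\,(\operatorname{diam}f(S))^{1/m}.
\end{equation}
Indeed, by the preparation theorem $\mathcal O_{x_0}$ is generated by $m$ elements over the local ring of the target. By Cayley--Hamilton, each coordinate satisfies an equation $P_i(z_i,f(z))=0$, where $P_i$ is monic of degree $m$ with holomorphic coefficients. Fix $z^0\in S$. Then $|P_i(z_i,f(z^0))|\le C\operatorname{diam}f(S)$ on $S$. So $z_i(S)$ is a connected subset of a union of $m$ discs of radius $(C\operatorname{diam}f(S))^{1/m}$. This gives \eqref{eq:diam}.

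Apply Lemma \ref{lem:model} to each $\psi_j$ at $q=f_j(x)$, and express $f_j$ and $\psi_j$ in the resulting coordinates. Their derivatives remain uniformly bounded. Subtracting the pluriharmonic polynomials amounts to a change of frame of $L$. Let $G_j$ and $\beta_j$ be given by the lemma, and set
\[
g=(G_1\circ f_1,\dots,G_p\circ f_p),\qquad T=k^a,\qquad\ell=k^{1/r-1/2}.
\]
Then $|dg|\le Ck^{1/2}$ and $|f-f(x)|\le Ck^{-1/r_0}|g|$. Applying \eqref{eq:diam} to the connected sets $\Omega_R$ gives
\begin{equation}\label{eq:size}
|z|\le C\big(k^{-1/r_0}\varrho(z)\big)^{1/m}\le Ck^{-1/r}(1+\varrho(z)).
\end{equation}
Since $a<1/r_0$, we have $\Omega_T\subset\frac12\B$ for large $k$. Condition (A) holds. Condition (B) follows from Lemma \ref{lem:model}(iii), with $\tilde\phi=k\varphi+\sum_j\beta_j\circ f_j$.

It remains to check (C). For $|\alpha|\geq2$, subtract from $k\partial^\alpha\varphi$ its affine Taylor polynomial. By \eqref{eq:size}, the remainder is at most $Ck|z|^2\le C\ell^{-2}(1+\varrho)^2$.

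For $|\alpha|=1$, let $f_{j,\nu}$ be the real components of $f_j$. Then
\[
\partial^\alpha\varphi=\sum_{j,\nu}(D_\nu\psi_j\circ f_j)\,\partial^\alpha f_{j,\nu}(0)+\sum_{j,\nu}(D_\nu\psi_j\circ f_j)\big(\partial^\alpha f_{j,\nu}-\partial^\alpha f_{j,\nu}(0)\big).
\]
By Lemma \ref{lem:model}(ii), the first sum is the real part of a holomorphic function, up to an error $Ck^{-1/2-1/r_0}(1+\varrho)^C$. By Lemma \ref{lem:model}(i) and \eqref{eq:size}, the second sum is at most $Ck^{-1/2-1/r}(1+\varrho)^C$. After multiplication by $k$, both errors are at most $C\ell^{-1}(1+\varrho)^C$.

Proposition \ref{prop:main} now gives $|\nabla^l\ln\Pi_k(x)|\le C_l\ell^{-l}$. The bound for $\E_k$ follows from \eqref{eq:E}.
\end{proof}

\subsection{General semi-positive metrics}

\begin{proof}[Proof of Theorem \ref{thm:general}(i)]
Write $\lambda=\lambda(x)$ and $\theta_z(v)=\sum\varphi_{z_i\bar z_j}(z)v_i\bar v_j$. Applying \eqref{eq:gl} for each fixed $v\in\C^n$ gives
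\[
|\nabla_z\theta_z(v)|\le C|v|\,\theta_z(v)^{1/2}.
\]
So $\theta_z(v)^{1/2}$ is $C|v|$-Lipschitz in $z$. As $\theta_0(v)\geq c\lambda|v|^2$, it follows that $\theta_z\geq\theta_0/4$ on a ball $|z|\le c\sqrt\lambda$.

Let $g$ be linear with $|g(z)|^2=k\theta_0(z)$, so that $k|z|^2\le C|g|^2/\lambda$. Take $T=c'\sqrt k\,\lambda$ and $\ell=c'\sqrt\lambda$, with $c'$ small. Then $\Omega_T$ lies in the ball above, and $T\geq k^{a/2}$ for large $k$. Conditions (A) and (B) hold, with $b=1$ and $\tilde\phi=k\varphi$.

For $|\alpha|\geq2$, the affine Taylor remainder of $k\partial^\alpha\varphi$ is at most $C|g|^2/\lambda$. For $|\alpha|=1$, subtract the pluriharmonic part of the quadratic Taylor polynomial. What remains is at most
\[
Ck|z|\,\theta_0(z)^{1/2}+Ck|z|^3\le C|g|^2/\sqrt\lambda .
\]
Thus (C) holds, and Proposition \ref{prop:main} applies.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii) and (iii)]
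It suffices to treat $n=2$, since one can then take the product with a positively polarized $\mathbb P^{n-2}$. Let $X=\mathbb P^1\times\mathbb P^1$ and $L=\mathcal O(m,1)$. Let $F=K_X$, with the metric induced by $dv$. In affine coordinates $(z,w)$, put $s=|z|^2$ and
\[
\varphi=\ln\big(U(s)+|w|^2V(s)\big),\qquad V(s)=(1+s)^m .
\]
Here $\ln U(|z|^2)$ is the weight of a smooth semi-positive metric on $\mathcal O(m)$, with $U(0)=1$. Then $\varphi$ defines a smooth semi-positive metric on $L$. Its curvature is positive along every fibre $\{z=\mathrm{const}\}$, and $\varphi_{w\bar w}(0)=1$.

The sections $z^iw^j\,dz\wedge dw$ are orthogonal by rotation invariance. Hence $(\ln K)_{w\bar w}(0)=\|1\|^2/\|w\|^2$. Integrating first in $w$ gives, up to a common constant,
\[
\|1\|^2=\frac1{k-1}\int_0^\infty\frac{ds}{U^{k-1}V},\qquad\|w\|^2=\frac1{(k-1)(k-2)}\int_0^\infty\frac{ds}{U^{k-2}V^2}.
\]
Let $\nu_k$ be the probability measure proportional to $U^{2-k}V^{-2}ds$. The coefficient of $\frac i{2\pi}dw\wedge d\bar w$ in $\E_k(0)$ is then
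\begin{equation}\label{eq:ek}
e_k=\frac{k-2}k\int\frac VU\,d\nu_k-1 .
\end{equation}

For (ii), take $m=r/2\geq2$ and $U=1+s^m$. The metric is the pullback of a Fubini--Study metric by
\[
(z,w)\mapsto[1:z^m:w:wz:\dots:wz^m].
\]
This map is an immersion except at $(0,0)$ and $(\infty,0)$, where it has multiplicity $m$. Its restriction to an immersed disc has vanishing order at most $m$, so the restricted curvature vanishes to order at most $2m-2$. The metric thus lies in both classes (1) and (2), with type $r$.

We have $V/U=1+ms+O(s^2)$. The substitution $s=k^{-1/m}s'$ shows that
\[
\int s\,d\nu_k\sim\frac{\Gamma(2/m)}{\Gamma(1/m)}k^{-1/m},\qquad\int s^2\,d\nu_k=O(k^{-2/m}).
\]
By \eqref{eq:ek}, $e_k\sim m\,\Gamma(2/m)\,\Gamma(1/m)^{-1}k^{-2/r}$.

For (iii), take $m=1$ and $\ln U=\gamma(\ln s)$. Here $\gamma$ is smooth and convex, vanishes exactly on $(-\infty,0]$, and equals $t-1$ for $t\geq2$. Then $U=1$ on $[0,1]$ and $U>1$ elsewhere. By dominated convergence,
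\[
e_k\longrightarrow\frac{\int_0^1(1+s)^{-1}ds}{\int_0^1(1+s)^{-2}ds}-1=2\ln2-1\neq0 .\qedhere
\]
\end{proof}

\appendix
\section{Model weights}\label{sec:model}

We prove Lemma \ref{lem:model}. In this appendix we write $r$ for $r_0$, and $(z,w)\in\C\times\C^{d-1}$ for the coordinates. When $d=1$ the variable $w$ is absent.

\subsection{Coordinates and scale}
After a fixed linear change of coordinates, the matrix $(\psi_{w_i\bar w_j})$ is positive definite near $q_0$. Translate $q$ to the origin. Replace $\psi(z,w)$ by $\psi(z,w+p(z))$, where $p$ is a polynomial of degree at most $r$ with $p(0)=0$, chosen so that
\[
\partial_z^j\partial_{\bar w}\psi(0)=0,\qquad1\le j\le r .
\]
The $j$th equation determines $p^{(j)}(0)$ from the lower derivatives, because its coefficient is the invertible matrix above. Next subtract all purely holomorphic and purely antiholomorphic Taylor terms of degree at most $r+1$. All coefficients depend continuously on $q$.

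Let $\tau(z)=\psi_{z\bar z}(z,0)$. The type condition and continuity give $\sum_{j\le r-2}|\nabla^j\tau(0)|\geq c$. Define $\delta>0$ by
\[
k\sum_{j\le r-2}|\nabla^j\tau(0)|\,\delta^{j+2}=1 .
\]
Then $ck^{-1/2}\le\delta\le Ck^{-1/r}$. Write $G=(\zeta,\eta)=(z/\delta,k^{1/2}w)$. Since $k\delta^r\le C$, we have
\begin{equation}\label{eq:poly}
u(\zeta):=k\delta^2\tau(\delta\zeta)=u_0(\zeta)+O(\delta|\zeta|^{r-1}),
\end{equation}
where $u_0$ is a polynomial of degree at most $r-2$ whose norm is comparable to $1$. Note also that $\delta k^{a(r+2)}\to0$.

\subsection{First derivatives}
Let $D$ be a real first derivative and put $v(z)=D\psi(z,0)$. Apply \eqref{eq:gl} to $\psi_{z\bar z}\geq0$, as a function of all the variables. For $|z|\le\delta$ this gives
\[
|v_{z\bar z}|\le C\sqrt\tau\le Ck^{-1/2}\delta^{-1}.
\]
Also $\delta^{r-1}\le Ck^{-1}\delta^{-1}$. By \eqref{eq:int} with $l=r-2$, the coefficient $v_{ij}$ of $z^i\bar z^j$ in the Taylor series of $v$ satisfies
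\[
|v_{ij}|\,\delta^{i+j}\le C\delta k^{-1/2},\qquad i,j\geq1,\quad i+j\le r .
\]
Let $v^0$ be the harmonic part of the Taylor polynomial of $v$ of degree $r$. As $|z|^{r+1}\le C\delta k^{-1}|\zeta|^{r+1}$, we obtain
\begin{equation}\label{eq:v}
|v-v^0|\le C\delta k^{-1/2}\jb\zeta^{r+1}.
\end{equation}
Now $D\psi(z,w)$ is the sum of $v(z)$, a real linear function of $w$, and an error
\[
O(|z||w|+|w|^2)=O(\delta k^{-1/2}|G|^2).
\]
This proves (ii).

If $D$ is a derivative in $w$, our normalizations give $v^0=0$. Hence
\begin{equation}\label{eq:w}
|\nabla_w\psi(z,0)|\le C\delta k^{-1/2}\jb\zeta^{r+1}.
\end{equation}
The Taylor polynomial of degree $r$ of $\psi(z,0)$ has only mixed terms, and these are controlled by the definition of $\delta$. Thus
\[
|\nabla_z\psi(z,0)|\le C(k\delta)^{-1}\jb\zeta^r\le Ck^{-1/2}\jb\zeta^r .
\]
Since $|d\psi(z,w)-d\psi(z,0)|\le C|w|$, statement (i) follows.

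\subsection{The bounded weight}
Let $Q$ be the positive Hermitian form with matrix $(\psi_{w_i\bar w_j}(0))$. Taylor expansion in $w$ and \eqref{eq:w} give
\[
k\psi(z,w)=k\psi(z,0)+Q(\eta)+O(\delta\jb G^{r+2}).
\]
The error is bounded on $|G|\le k^a$. It therefore suffices to find a uniformly bounded smooth function $\beta_0(\zeta)$ with
\begin{equation}\label{eq:beta}
u+(\beta_0)_{\zeta\bar\zeta}\geq c\jb\zeta^{2b-2},\qquad|\zeta|\le k^a .
\end{equation}
Indeed, (iii) then holds for $\beta=k\psi(z,0)+Q(\eta)+\beta_0(\zeta)-k\psi(z,w)$.

The function $s(\zeta)=\jb\zeta^{1-b}/10$ is $\frac1{10}$-Lipschitz. By the Vitali covering lemma, we can cover $\{|\zeta|\le k^a\}$ by discs $\Delta_j$, with centres $\zeta_j$ in this set and radii $s_j=s(\zeta_j)$, so that the fourfold dilates have bounded overlap.

Since $u_0$ has degree at most $r-2$ and norm comparable to $1$,
\[
c\le\sup_{|\zeta|\le1}|u_0|\le C\big(\jb{\zeta_j}/s_j\big)^{r-2}\sup_{\Delta_j}|u_0| .
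\]
As $br=2$, this says that $\sup_{\Delta_j}|u_0|\geq cs_j^{-2}$. By the equivalence of norms on polynomials, $|u_0|\geq cs_j^{-2}/2$ on some disc $\Delta_j'\subset\Delta_j$ of radius $c_1s_j$. On $\Delta_j$ the error in \eqref{eq:poly} is $o(s_j^{-2})$, uniformly in $j$. Since $u\geq0$, we conclude that $u\geq c's_j^{-2}$ on $\Delta_j'$.

Choose a smooth function $\Lambda$, supported in $|\zeta|<3$, with
\[
\Lambda_{\zeta\bar\zeta}\geq\mathbf 1_{\{|\zeta|\le2\}}-C\,\mathbf 1_{\{|\zeta|<c_1\}}.
\]
One may take the logarithmic potential of the difference of two radial bump functions of equal mass. Let $\zeta_j'$ be the centre of $\Delta_j'$, and put $\Lambda_j=\Lambda((\zeta-\zeta_j')/s_j)$. This function is supported in the fourfold dilate of $\Delta_j$, and
\[
(\Lambda_j)_{\zeta\bar\zeta}\geq(s_j^{-2}-Cu)\,\mathbf 1_{\Delta_j}.
\]
By bounded overlap, $\beta_0=c_2\sum_j\Lambda_j$ is uniformly bounded and satisfies \eqref{eq:beta}, provided that $c_2>0$ is small. This proves (iii) and completes the proof of Lemma \ref{lem:model}.\qed

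\end{document}
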